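\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\H{{\mathcal H}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\db}{\bar\partial}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Standard conjectures for arbitrary metrics]
{Arithmetic Standard Conjectures for Grassmannians with Arbitrary Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

Consider a regular scheme $X$ of dimension $d+1$, projective and flat
over $\Z$, and a hermitian line bundle $\ov{M}$ on $X$. Multiplication
by $\wh{c}_1(\ov{M})$ is an operator $\wh{L}$ of degree one on the real
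arithmetic Chow ring of $X$. The arithmetic standard conjectures of
Gillet and Soul\'e \cite{GS}, in the form given in \cite[\S 5.3]{S},
are as follows.

\begin{conj}
\label{conj1}
Suppose that $\ov{M}$ is arithmetically ample and $2p\le d+1$.

\noindent
{\em (a)} The operator $\wh{L}^{d+1-2p}$ maps $\wh{CH}^p(X)_{\R}$
bijectively onto $\wh{CH}^{d+1-p}(X)_{\R}$.

\noindent
{\em (b)} The quadratic form $(-1)^p\,\wh{\deg}(x\,\wh{L}^{d+1-2p}x)$
is positive definite on the kernel of $\wh{L}^{d+2-2p}$ in
$\wh{CH}^p(X)_{\R}$.
\end{conj}

Call $\ov{M}$ {\em positive} if $M$ is ample and $c_1(\ov{M})$ is a
K\"ahler form. In that case the normalized height of $X$ is
\[
h(\ov{M})=\frac{\wh{\deg}\,(\wh{c}_1(\ov{M})^{d+1})}
{(d+1)\int_{X(\C)}c_1(\ov{M})^d}.
\]
An arithmetically ample bundle is positive and has $h(\ov{M})>0$.

Moriwaki \cite{M} proved (b) for $p=1$, and K\"unnemann \cite{K}
settled the case of projective space. Let $G(r,N)$ be the Grassmannian
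of $r$-planes in $(r+N)$-space over $\Z$. By work of
K\"unnemann--Maillot \cite{KM} and Takeda \cite{Ta}, statements (a) and
(b) hold on $G(r,N)$ once a given positive metric is multiplied by a
small enough constant, depending on that metric. The result closest to
ours is due to Kresch and Tamvakis \cite{KT}. They proved (a) and (b)
on $G(2,N)$ for one hermitian line bundle, namely the Pl\"ucker bundle
$\ov{\O}(1)$ with its standard metric. A bound for Racah polynomials
which they conjectured along the way was later proved by Caughman and
Terada \cite{CT}.

Conjecture \ref{conj1} concerns an infinite dimensional family of
metrics, and for a general member of this family no arithmetic Schubert
calculus is available. We prove the whole conjecture for $G(2,N)$ and
for $G(3,N)$, and determine exactly which positive metrics satisfy its
conclusion.

\begin{thm}
\label{main}
Suppose that $\min(r,N)\le 3$, and let $\ov{M}$ be any positive
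hermitian line bundle on $G(r,N)$. Then statements {\em (a)} and
{\em (b)} hold for all $p$ if and only if $h(\ov{M})>0$. In particular,
they hold for every arithmetically ample $\ov{M}$.
\end{thm}

The condition $h(\ov{M})>0$ is strictly weaker than arithmetic
ampleness, since it allows points of negative height. For the remaining
Grassmannians we do not reach the optimal threshold $0$, but we obtain
one that is uniform in the metric.

\begin{thm}
\label{general}
Let $r,N,k\ge 1$, and let $\ov{M}$ be the line bundle $\O(k)$ on
$G(r,N)$ with any positive metric. Then {\em (a)} and {\em (b)} hold
for all $p$, provided that
\[
h(\ov{M})>\frac{k}{\sqrt{r+N}}\binom{r}{2}
\qquad\text{or}\qquad
h(\ov{M})\ge k\,h(\ov{\O}(1)).
\]
\end{thm}

For fixed $r$ and $k$, the first threshold tends to zero as
$N\to\infty$.

In Section \ref{vm} we show that the arithmetic self-intersection of a
primitive class is a convex function of the metric. On a homogeneous
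space it follows that, among all metrics of a given height, the
invariant one is the least favorable to the conjecture (Theorem
\ref{compare}). The invariant metric must then be shown to satisfy a
sharper inequality than the one in \cite{KT}. Section \ref{ag} turns
this inequality into an eigenvalue problem on an exterior power of a
representation of $sl_2$. Section \ref{rp} proves the monotonicity
property of Racah sums which is needed there, completes the proofs, and
states what is missing when $\min(r,N)\ge 4$.

\section{Variation of the metric on cellular spaces}
\label{vm}

In this section $X$ is connected and has a cellular decomposition over
$\Z$, and $\ov{M}$ is positive, with $\omega=c_1(\ov{M})$. Integrals
are taken over $X(\C)$. Metrics, and forms representing arithmetic
classes, have the usual symmetry under complex conjugation. Recall that
the class $a(g)$ of a form $g$ has curvature
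$\frac{i}{2\pi}\partial\db g$. If $x$ has curvature $\eta$, then
$a(g)x=a(g\eta)$, and in top degree $\wh{\deg}\,a(g)=\frac12\int g$.

Write $A^p=CH^p(X)_{\R}$, and identify it with the space of real
harmonic $(p,p)$-forms. Let $L$ be the classical Lefschetz operator and
$A^p_{prim}$ the kernel of $L^{d+1-2p}$ on $A^p$. The Arakelov group
$\wh{A}^p\subset\wh{CH}^p(X)_{\R}$ consists of the classes whose
curvature is harmonic for $\omega$. We use two known facts, both
recalled in \cite{KT}. First, each of (a) and (b) is equivalent to the
same statement for the groups $\wh{A}^p$ \cite{K}. Second, there is an
exact sequence \cite[Prop.\ 6]{KM}
\[
0\longrightarrow A^{p-1}\stackrel{a}{\longrightarrow}\wh{A}^p
\stackrel{\zeta}{\longrightarrow}A^p\longrightarrow 0.
\]

Let $0\ne\alpha\in A^p_{prim}$ and put $m=d-2p$. Choose a lift
$\wh{\alpha}\in\wh{A}^p$. Its curvature $\eta$ is the harmonic
representative of $\alpha$, so
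\begin{equation}
\label{prim}
\eta\,\omega^{m+1}=0.
\end{equation}
By the pointwise Hodge--Riemann relations,
$(-1)^p\eta^2\omega^m\ge 0$. Define a number $q$ and a probability
measure $\mu$ by
\[
q(\ov{M},\alpha)=
\frac{\wh{\deg}(\wh{\alpha}\,\wh{L}^{m+1}\wh{\alpha})}
{(m+1)\int\eta^2\omega^m},
\qquad
\mu=\frac{\eta^2\omega^m}{\int\eta^2\omega^m}.
\]
By (\ref{prim}), $q$ does not depend on the lift. Note that
$q(\ov{M},1)=h(\ov{M})$ and
$q(\ov{M}^{\otimes k},\alpha)=k\,q(\ov{M},\alpha)$. The next criterion
is \cite[Cor.\ 1]{KT} without its restriction on the Betti numbers.

\begin{prop}
\label{criterion}
If $q(\ov{M},\alpha)>0$ for all nonzero primitive classes $\alpha$ in
every codimension, then {\em (a)} and {\em (b)} hold for all $p$.
\end{prop}

\begin{proof}
Let $b_p=\dim A^p$. For $2p\le d+1$ consider the form
\[
B_p(x,y)=(-1)^p\,\wh{\deg}(x\,\wh{L}^{d+1-2p}y)
\]
on $\wh{A}^p$. The subspace $I=a(A^{p-1})$ is isotropic, and
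$B_p(x,a(\gamma))=\pm\frac12\int\zeta(x)L^{d+1-2p}\gamma$.
Poincar\'e duality and the classical hard Lefschetz theorem show that
$I^{\perp}=\zeta^{-1}(A^p_{prim})$ and that $I$ meets the radical of
$B_p$ trivially. Thus $B_p$ is the orthogonal sum of a form of
signature $(b_{p-1},b_{p-1})$ and the form induced on
$I^{\perp}/I=A^p_{prim}$. The latter is positive definite by
hypothesis. So $B_p$ is nondegenerate, of signature $(b_p,b_{p-1})$.
As $\wh{A}^p$ and $\wh{A}^{d+1-p}$ have the same dimension, (a)
follows.

We have $B_p(\wh{L}x,\wh{L}y)=-B_{p-1}(x,y)$, so $B_p$ is
nondegenerate of signature $(b_{p-2},b_{p-1})$ on
$\wh{L}\wh{A}^{p-1}$. It is therefore positive definite on the
orthogonal complement of this subspace. That complement contains the
kernel of $\wh{L}^{d+2-2p}$, which gives (b).
\end{proof}

For a smooth real function $\varphi$, let $\ov{M}(\varphi)$ be $M$ with
the metric $\|\cdot\|e^{-\varphi}$. Its arithmetic Chern class is
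$\wh{c}_1(\ov{M})+a(2\varphi)$, and its Chern form is
$\omega+\frac{i}{\pi}\partial\db\varphi$.

\begin{prop}
\label{convex}
Let $\varphi_t$ be a smooth family of functions such that each
$\ov{M}(\varphi_t)$ is positive. Put
$q(t)=q(\ov{M}(\varphi_t),\alpha)$, and let $\mu_t$ be the
corresponding measure.

\noindent
{\em (i)} We have $q'(t)=\int\dot\varphi_t\,d\mu_t$.

\noindent
{\em (ii)} Regard $\varphi_{z+\bar z}$ as a function on the product of
$X(\C)$ with a strip in the $z$-plane. If
$\omega+\frac{i}{\pi}\partial\db\varphi_{z+\bar z}$ is semipositive on
this product, then $q(t)$ is convex.
\end{prop}

\begin{proof}
Let $\omega_t$ be the Chern form of $\ov{M}(\varphi_t)$. The
$\omega_t$-harmonic representative $\eta_t$ of $\alpha$ is smooth in
$t$, since the dimension of the space of harmonic forms is constant.
By the $\partial\db$-lemma we may take
$\wh{\alpha}_t=\wh{\alpha}+a(g_t)$ with $g_t$ smooth in $t$. The
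denominator of $q(t)$ is constant, and the numerator has derivative
\[
\int\dot g_t\,\eta_t\,\omega_t^{m+1}
+(m+1)\int\dot\varphi_t\,\eta_t^2\,\omega_t^m .
\]
The first term vanishes by (\ref{prim}), and (i) follows.

For (ii), drop the subscript $t$ and put $u=\dot\varphi/\pi$, so that
$\dot\omega=i\partial\db u$. Let $Z$ be the vector field of type
$(1,0)$ with $\iota_Z\omega=i\db u$. Taking a Schur complement shows
that the hypothesis of (ii) means $\dot u\ge Zu$. Differentiation of
(\ref{prim}) gives
\begin{equation}
\label{dprim}
\dot\eta\,\omega^{m+1}+(m+1)\,i\partial\db u\wedge\eta\,\omega^m=0,
\end{equation}
and hence $\dot\eta\,\omega^{m+2}=0$.

We first choose a suitable potential for the exact form $\dot\eta$. Let
$\xi$ be its image under the Green operator of
$\Delta_{\partial}=\frac12\Delta_d$. This operator commutes with $d$
and $L$, so $\xi$ is a closed real $(p,p)$-form with $L^{m+2}\xi=0$.
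Put $\gamma=-\Lambda\xi$, where $\Lambda$ is the adjoint of $L$. The
K\"ahler identity $[\Lambda,\db]=-i\partial^*$ gives
$i\partial\db\gamma=\partial\partial^*\xi=\dot\eta$. Moreover
$[L^{m+2},\Lambda]\xi$ is a constant multiple of $L^{m+1}\xi$, so
$L^{m+2}\gamma$ is closed. Thus $\theta=\db\gamma$ satisfies
\[
\dot\eta=i\partial\theta,\qquad \ov{\theta}=\partial\gamma,\qquad
\theta\,\omega^{m+2}=0.
\]

Next put $\rho=i\,\iota_Z\eta$. Contracting $Z$ with (\ref{prim}), and
with the form $\partial u\wedge\eta^2\omega^m$, which vanishes for
degree reasons, we obtain
\begin{align}
\rho\,\omega^{m+1}&=(m+1)\,\db u\wedge\eta\,\omega^m,\label{c1}\\
m\,i\partial u\wedge\db u\wedge\eta^2\omega^{m-1}
&=(Zu)\,\eta^2\omega^m+2i\,\partial u\wedge\rho\wedge\eta\,\omega^m.
\label{c2}
\end{align}
Consider the form $\beta=\theta+\rho$, of type $(p-1,p)$. By
(\ref{prim}) and (\ref{c1}) we have $\beta\,\omega^{m+2}=0$. So $\beta$
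is primitive, and the pointwise Hodge--Riemann relations give
\begin{equation}
\label{hr}
(-1)^{p-1}\,i\,\ov{\beta}\wedge\beta\wedge\omega^{m+1}\ge 0.
\end{equation}
By (\ref{dprim}) and (\ref{c1}), the form $\beta\,\omega^{m+1}$ is
$\partial$-closed. Since $\ov{\theta}$ is $\partial$-exact, Stokes'
theorem and the conjugate of (\ref{c1}) yield
\begin{equation}
\label{norm}
\int i\,\ov{\beta}\wedge\beta\wedge\omega^{m+1}
=\int i\,\ov{\rho}\wedge\beta\wedge\omega^{m+1}
=(m+1)\int i\partial u\wedge\beta\wedge\eta\,\omega^m .
\end{equation}
Now integrate by parts, and then use (\ref{c2}) and (\ref{norm}):
\begin{align*}
\frac{d}{dt}\int u\,\eta^2\omega^m
&=\int\dot u\,\eta^2\omega^m
-2\int i\partial u\wedge\theta\wedge\eta\,\omega^m
-m\int i\partial u\wedge\db u\wedge\eta^2\omega^{m-1}\\
&=\int(\dot u-Zu)\,\eta^2\omega^m
-\frac{2}{m+1}\int i\,\ov{\beta}\wedge\beta\wedge\omega^{m+1}.
\end{align*}
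After multiplication by $(-1)^p$ both terms are nonnegative, the second
by (\ref{hr}). In view of (i), this says that $q''(t)\ge 0$.
\end{proof}

Applying (i) to a linear path, we find that
\begin{equation}
\label{lip}
|q(\ov{M}(\varphi),\alpha)-q(\ov{M},\alpha)|\le\sup|\varphi|
\end{equation}
whenever both bundles are positive.

Say that a positive bundle $\ov{M}_0$ is {\em homogeneous} if a compact
connected Lie group acts on $\ov{M}_0(\C)$ by holomorphic isometries,
and transitively on $X(\C)$. The proof of the next theorem follows the
method by which Donaldson \cite{D} bounded the K-energy from below; for
the determinant computation compare also \cite{BB}.

\begin{thm}
\label{compare}
Let $\ov{M}_0$ be homogeneous and let $\ov{M}=\ov{M}_0(\varphi)$ be
positive. Then for every nonzero primitive class $\alpha$,
\[
q(\ov{M},\alpha)-h(\ov{M})\ \ge\ q(\ov{M}_0,\alpha)-h(\ov{M}_0).
\]
\end{thm}

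\begin{proof}
Let $\nu$ be the invariant probability measure on $X(\C)$. The harmonic
forms for $c_1(\ov{M}_0)$ are invariant, so the measure $\mu$ attached
to $(\ov{M}_0,\alpha)$ equals $\nu$.

Let $E_k=H^0(X,M^{\otimes k})\otimes\R$ and $d_k=\dim E_k$. A positive
bundle $\ov{M}_0(\psi)$, together with $\nu$, defines an $L^2$ product
on $E_k$. Let $K_k(\psi)$ be the sum of the pointwise squared norms of
the members of an orthonormal basis. By the theorem of Bouche and Tian
\cite{B,Ti}, $K_k(\psi)/d_k$ converges uniformly, as $k\to\infty$, to
the density with respect to $\nu$ of the probability measure
proportional to $c_1(\ov{M}_0(\psi))^d$. Homogeneity gives
$K_k(0)=d_k$.

Take $k$ with $M^{\otimes k}$ very ample. Choose a basis $(\sigma_j)$
of $E_k$ and real numbers $\lambda_j$ such that $(\sigma_j)$ is
orthonormal for $\psi=0$ and $(e^{\lambda_j}\sigma_j)$ is orthonormal
for $\psi=\varphi$. Put
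\[
\varphi_{k,t}=\frac{1}{2k}\log\Bigl(\frac{1}{d_k}
\sum_j e^{2\lambda_jt}\|\sigma_j\|_0^2\Bigr).
\]
This family satisfies the hypotheses of Proposition \ref{convex}(ii),
because the forms involved are positive multiples of pullbacks of the
Fubini--Study form by $[e^{2\lambda_jz}\sigma_j]$. Since
$\varphi_{k,0}=0$, convexity gives
\begin{equation}
\label{tangent}
q(\ov{M}_0(\varphi_{k,1}),\alpha)-q(\ov{M}_0,\alpha)
\ \ge\ \int\dot\varphi_{k,0}\,d\nu=\frac{1}{kd_k}\sum_j\lambda_j .
\end{equation}
The function
$\varphi_{k,1}=\varphi+\frac{1}{2k}\log(K_k(\varphi)/d_k)$ tends
uniformly to $\varphi$. By (\ref{lip}), the left side of
(\ref{tangent}) tends to $q(\ov{M},\alpha)-q(\ov{M}_0,\alpha)$.

Let $\Gamma(t)$ be the Gram matrix of $(\sigma_j)$ for $\psi=t\varphi$.
Then $\sum_j\lambda_j=-\frac12\log\det\Gamma(1)$, and differentiation
of $\log\det\Gamma(t)$ shows that
\[
\frac{1}{kd_k}\sum_j\lambda_j
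=\int_0^1\Bigl(\int\varphi\,\frac{K_k(t\varphi)}{d_k}\,d\nu\Bigr)dt .
\]
The inner integral is at most $\sup|\varphi|$ in absolute value. It
converges to $\frac{d}{dt}h(\ov{M}_0(t\varphi))$, by Proposition
\ref{convex}(i) for the class $1$. Hence the right side of
(\ref{tangent}) tends to $h(\ov{M})-h(\ov{M}_0)$.
\end{proof}

Together with Proposition \ref{criterion}, this gives the following.

\begin{cor}
\label{defect}
For homogeneous $\ov{M}_0$, put
$\delta=h(\ov{M}_0)-\min_{\alpha}q(\ov{M}_0,\alpha)$, the minimum being
over the nonzero primitive classes of all codimensions. Let $\ov{M}$ be
$M_0^{\otimes k}$ with any positive metric. If $h(\ov{M})>k\delta$,
then {\em (a)} and {\em (b)} hold for $\ov{M}$ and all $p$.
\end{cor}

\section{The arithmetic Grassmannian $G(r,N)$}
\label{ag}

Put $T=r+N$. By duality we may view $X=G(r,N)$ as the scheme of rank
$r$ quotients $Q$ of the trivial bundle of rank $T$, with kernel $S$.
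Give $S$ and $Q$ the metrics induced by the standard one. The bundle
$\ov{M}_0=\det\ov{Q}=\ov{\O}(1)$ is homogeneous under the unitary
group. Our aim is to compute the number $\delta$ of Corollary
\ref{defect}.

Let $V$ be a vector space with basis $v_0,\dots,v_{T-1}$, and put
$v_{-1}=v_T=0$. The raising operator $e\colon v_c\mapsto v_{c+1}$ and
the lowering operator $v_c\mapsto c(T-c)v_{c-1}$ make $V$ an
irreducible $sl_2$-module. Following \cite{G}, identify
$A=\bigoplus_pA^p$ with $\wedge^rV$ by sending the Schubert class
$s_{\lambda}(Q)$ to
\[
v_{\lambda_1+r-1}\wedge v_{\lambda_2+r-2}\wedge\dots\wedge v_{\lambda_r}.
\]
For $x\in\End V$, let $D(x)$ be the induced derivation of $\wedge^rV$.
Multiplication by the power sum $p_j=p_j(Q)$ is then $D(e^j)$. In
particular $L=D(e)$.

Define a linear lifting $\alpha\mapsto\wh{\alpha}$ by sending
$s_{\lambda}(Q)$ to $\wh{s}_{\lambda}=\wh{s}_{\lambda}(\ov{Q})$. As in
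\cite{KT}, define a degree preserving operator $U$ on $A$ by
$\wh{L}\wh{\alpha}=\wh{L\alpha}+a(U\alpha)$. The arithmetic Pieri rule
of \cite{T2} can be written in the following way.

\begin{lemma}
\label{pieri}
Let $f_j\in\End V$ send $v_{T-1}$ to $v_{T-1-j}$ and kill the other
basis vectors, and let $\H_j=1+\frac12+\dots+\frac1j$. Then
$U=\sum_{j=1}^{T-1}\H_j\,D(e^j)D(f_j)$.
\end{lemma}

\begin{proof}
By \cite[Thm.\ 3]{T1} we have
$\wh{p}_{j+1}(\ov{S})+\wh{p}_{j+1}(\ov{Q})=(j+1)\H_j\,a(p_j)$ for
$j\ge0$, where $\H_0=0$. As $a(A)$ is an ideal of square zero,
exponentiation gives
\[
\sum_k\wh{c}_k(\ov{S})(-t)^k=
\Bigl(\sum_k\wh{s}_kt^k\Bigr)
\Bigl(1-\sum_{j\ge1}\H_j\,a(p_j)\,t^{j+1}\Bigr).
\]
Since $S$ has rank $N$, we get
$\wh{s}_k=\sum_j\H_j\,a(p_js_{k-1-j})$ for $k>N$.

The Pieri expansion of $\wh{s}_1\wh{s}_{\lambda}$ leaves the
$r\times N$ rectangle only if $\lambda=(N,\lambda')$, and then only
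through the term $\wh{s}_{(N+1,\lambda')}$. Substitute the preceding
formula in the first row of its Jacobi--Trudi determinant. The result
is $\sum_j\H_j\,a(p_js_{(N-j,\lambda')})$. The determinant
$s_{(N-j,\lambda')}$ equals $D(f_j)s_{\lambda}$ for $j<T$ and vanishes
for $j\ge T$.
\end{proof}

From now on we complexify $V$ and give it an $SU(2)$-invariant hermitian
product. We have $V\otimes V=\bigoplus_{n=0}^{T-1}W_n$, with $W_n$
irreducible of dimension $2n+1$. The summands of $\wedge^2V$ are those
with $n\equiv T \pmod 2$. Let $P_n^{il}$ be the orthogonal projection
onto $W_n$ in the factors $i$ and $l$ of $V^{\otimes r}$. For
$0\le n,s\le T-1$ put
\[
R_n(s)={}_4F_3\biggl(\begin{matrix}-n,\ n+1,\ -s,\ s+1\\
1,\ 1+T,\ 1-T\end{matrix}\biggm|1\biggr),
\qquad
y_n=\sum_{s=1}^{T-1}(-1)^{s+1}\H_s\,R_n(s).
\]
These are the Racah polynomials and the sums that occur in \cite{KT}.
Define a hermitian operator on $\wedge^rV\subset V^{\otimes r}$ by
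\[
Y=\sum_{i<l}\ \sum_{n\equiv T\,(2)}y_n\,P_n^{il}.
\]
It preserves degrees, so the class $1=v_{r-1}\wedge\dots\wedge v_0$ is
an eigenvector. Call its eigenvalue $Y_0$, and let $Y_{\max}$ be the
largest eigenvalue of $Y$.

\begin{prop}
\label{spectrum}
We have $\delta=(Y_{\max}-Y_0)/T$ and $\delta<h(\ov{\O}(1))$.
\end{prop}

\begin{proof}
For $\alpha,\alpha'\in A^p_{prim}$ and $m=d-2p$, the definition of $U$
gives
\[
\wh{\deg}(\wh{\alpha}'\,\wh{L}^{m+1}\wh{\alpha})
=\frac12\sum_{i=0}^m\int\alpha'\,L^{m-i}UL^i\alpha .
\]
Let $U^{\natural}$ be the $sl_2$-invariant component of $U$ in
$\End A$. Then $U-U^{\natural}$ has weight zero and lies in a sum of
nontrivial irreducible modules, so it equals $[L,C]$ for some $C$. Its
contribution to the sum telescopes to
$\int\alpha'\,[L^{m+1},C]\alpha=0$. Therefore
\[
\wh{\deg}(\wh{\alpha}'\,\wh{L}^{m+1}\wh{\alpha})
=\frac{m+1}{2}\int\alpha'\,L^mU^{\natural}\alpha .
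\]
So $U^{\natural}$ is self-adjoint on $A^p_{prim}$ for the definite form
$\int\alpha'L^m\alpha$, with Rayleigh quotient $2q(\ov{M}_0,\alpha)$.
It follows that $2\min_{\alpha}q(\ov{M}_0,\alpha)$ is the least
eigenvalue of $U^{\natural}$ on $A$, and that $2h(\ov{M}_0)$ is its
eigenvalue on $1$.

Write $\End V=\bigoplus_{j=0}^{T-1}\mathfrak{g}_j$, with
$\mathfrak{g}_j$ irreducible of dimension $2j+1$. Choose a basis
$(x_{jc})_c$ of $\mathfrak{g}_j$ consisting of hermitian operators and
orthonormal for the trace form. Put
$\Theta_j=\sum_cx_{jc}\otimes x_{jc}$. We have $e^j\in\mathfrak{g}_j$
and $\tr(e^jf_j)=1$. By Schur's lemma, the invariant component of
$e^j\otimes f_j$ is $\Theta_j/(2j+1)$. Lemma \ref{pieri} now gives
\begin{equation}
\label{squares}
U^{\natural}=\sum_{j=1}^{T-1}\frac{\H_j}{2j+1}\sum_cD(x_{jc})^2 .
\end{equation}
The $x_{jc}$ with $j\ge1$ span $sl(V)$, which has no nonzero invariants
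in $\wedge^rV$. Hence $U^{\natural}$ is positive definite, and
$\delta<h(\ov{M}_0)$.

By Schur's lemma again, $\sum_cx_{jc}^2=(2j+1)/T$. Put $J=(T-1)/2$.
Racah's formula for a scalar product of tensor operators
\cite[(7.1.6)]{E} says that $\Theta_j/(2j+1)$ acts on $W_n$ by the
scalar
\[
(-1)^{2J+n}\begin{Bmatrix}J&J&n\\ J&J&j\end{Bmatrix}
=\frac{(-1)^j}{T}R_n(j);
\]
for this value of the $6$-$j$ symbol see \cite[\S 5]{CT}. Expanding the
squares in (\ref{squares}), we conclude that
\begin{equation}
\label{UY}
U^{\natural}=\frac{r}{T}\sum_{j=1}^{T-1}\H_j-\frac{2}{T}\,Y,
\end{equation}
which gives the formula for $\delta$.
\end{proof}

\noindent
{\bf Example.} For $r=2$ the eigenvalues of $Y$ are the numbers $y_n$
with $n\equiv T\pmod 2$, and $Y_0=y_{T-2}$. Positivity of (\ref{UY}) is
the inequality $y_n<\sum_j\H_j$ proved in \cite{KT}. To get $\delta=0$
we need $y_n\le y_{T-2}$ instead. On $G(2,2)$ one finds $y_0=4/3$ and
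$y_2=22/15$. Thus $h(\ov{M}_0)=43/60$, while the primitive class of
codimension two has $q=45/60$.

\medskip

The case $r=3$ requires one more computation.

\begin{lemma}
\label{three}
For $T\ge4$, the largest eigenvalue of $\Pi=\sum_{i<l}P^{il}_{T-2}$ on
$\wedge^3V$ is attained on $v_2\wedge v_1\wedge v_0$.
\end{lemma}

\begin{proof}
On $V^{\otimes3}$, let $P=P^{12}_{T-2}$, let $\sigma$ exchange the last
two factors, and let $\mathcal{A}$ be the orthogonal projection onto
$\wedge^3V$. Then $\Pi$ is the restriction of
$3\mathcal{A}P\mathcal{A}$. In each degree it has the same nonzero
eigenvalues as $3P\mathcal{A}P=P-2P\sigma P$.

Put $K=T-1$. Realize $V$ as the space of polynomials in $z$ of degree
at most $K$, with $v_c$ proportional to $z^c$ and lowering operator
$d/dz$. Then $W_{T-2}$ is spanned by the polynomials
$(z_1-z_2)(1+tz_1)^{K-1}(1+tz_2)^{K-1}$, $t\in\C$. The image
$W_{T-2}\otimes V$ of $P$ is a sum of $K+1$ distinct irreducible
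modules. Their lowest weight vectors are the translation invariant
polynomials
\[
F_{\ell}=(z_1-z_2)\sum_{b+c=\ell-1}\binom{K-1}{b}\binom{K-1}{c}
(z_1-z_3)^b(z_2-z_3)^c,\qquad 1\le\ell\le K+1 .
\]
Hence $P\sigma F_{\ell}=x_{\ell}F_{\ell}$ for some scalars $x_{\ell}$.

To find them, let
$\epsilon F=\frac12(\partial_1F-\partial_2F)|_{z_1=z_2}$. The elements
of $W_{T-1}$ are symmetric, and those of $W_n$ for $n\le T-3$ are
divisible by $(z_1-z_2)^2$. So $\epsilon P=\epsilon$, and
$\epsilon\sigma F_{\ell}=x_{\ell}\,\epsilon F_{\ell}$. We have
$\epsilon F_{\ell}=\binom{2K-2}{\ell-1}(z_1-z_3)^{\ell-1}$, and only
the terms with $b\le1$ contribute to $\epsilon\sigma F_{\ell}$. This
gives
\[
x_{\ell}=(-1)^{\ell}\binom{2K-2}{\ell-1}^{-1}
\left[\frac{\ell-2}{2}\binom{K-1}{\ell-1}
+(K-1)\binom{K-1}{\ell-2}\right].
\]
Thus $x_{\ell}\ge0$ if $\ell=1$ or $\ell$ is even, and
$x_3=-\frac{5K-6}{8K-12}<-\frac58$. For $\ell\ge5$ we use
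$\binom{K-1}{\ell-1}\le2^{1-\ell}\binom{2K-2}{\ell-1}$ and
\[
(K-1)\binom{K-1}{\ell-2}\binom{2K-2}{\ell-1}^{-1}
=\frac{\ell-1}{2}\prod_{i=1}^{\ell-2}\frac{K-i}{2K-2-i}
\le(\ell-1)2^{2-\ell}.
\]
Here the first factor of the product is at most $1$ and the others are
at most $\frac12$. So
$|x_{\ell}|\le(5\ell-6)2^{-\ell}\le\frac{19}{32}<\frac58$.

The largest eigenvalue of $\Pi$ is therefore $1-2x_3$, and it occurs in
polynomial degree $3$. In that degree $\wedge^3V$ is spanned by
$v_2\wedge v_1\wedge v_0$.
\end{proof}

\section{Alternating sums of Racah polynomials}
\label{rp}

It remains to compare the sums $y_n$ with one another. We do this by
means of an exact recurrence.

\begin{thm}
\label{monotone}
Let $T\ge2$. As $n$ runs over the integers with $0\le n\le T-2$ and
$n\equiv T\pmod 2$, the numbers $y_n$ are positive and strictly
increasing. Moreover $y_{T-2}\le\sqrt{T}$.
\end{thm}

Put $\kappa_n=n(T^2-n^2)$. The three-term recurrence for $R_n$ (see
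\cite[\S\S 2--3]{CT}) states that, for $0\le n,s\le T-1$,
\begin{equation}
\label{rec}
\kappa_{n+1}\bigl(R_{n+1}(s)-R_n(s)\bigr)
-\kappa_n\bigl(R_n(s)-R_{n-1}(s)\bigr)=-2(2n+1)s(s+1)R_n(s).
\end{equation}
Here and below, terms of index $-1$ or $T$ whose coefficient is zero
are omitted. Fix $n$ with $1\le n\le T-1$, and let
$I_s=\sum_{0\le t<s}(2t+1)R_n(t)$. Since $R_n(s)=R_s(n)$, we may
exchange $n$ and $s$ in (\ref{rec}) and sum. We obtain
\begin{equation}
\label{diff}
\kappa_s\bigl(R_n(s)-R_n(s-1)\bigr)=-2n(n+1)I_s,
\qquad I_0=I_T=0 .
\end{equation}

\begin{lemma}
\label{structure}
For $1\le n\le T-1$ and $0\le s\le T-1$,
\[
(T^2-n^2)R_{n-1}(s)-\bigl(T^2-(n+1)^2\bigr)R_{n+1}(s)
=(2n+1)(I_s+I_{s+1}).
\]
\end{lemma}

\begin{proof}
Let $g_k(x)=(x+k)(x+k-1)\cdots(x-k+1)$. By definition
$R_n(s)=\sum_{k=0}^{T-1}C_kg_k(n)g_k(s)$, where $C_0=1$ and
$C_{k-1}=k^2(k^2-T^2)C_k$. Induction on $s$ gives
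\[
\sum_{0\le t<s}(2t+1)g_k(t)=\frac{s(s-k)}{k+1}\,g_k(s).
\]
The values of this expression at $s$ and $s+1$ add up to
$(2k+1)g_k(s)+\frac{2}{k+1}g_{k+1}(s)$. As $g_T(s)=0$, it is enough to
compare the coefficients of $C_kg_k(s)$ on the two sides of the lemma.
For $k=0$ both are $2n+1$. For $k\ge1$ we need
\begin{multline*}
(T^2-n^2)g_k(n-1)-\bigl(T^2-(n+1)^2\bigr)g_k(n+1)\\
=(2n+1)\bigl[(2k+1)g_k(n)+2k(k^2-T^2)g_{k-1}(n)\bigr].
\end{multline*}
We have $g_k(n\pm1)=(n\pm k)(n\pm k+1)g_{k-1}(n)$ and
$g_k(n)=(n+k)(n-k+1)g_{k-1}(n)$. So both sides equal
\[
(2n+1)\bigl[(2k+1)n(n+1)+k^2+k-2kT^2\bigr]g_{k-1}(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
We begin with the unweighted sums $w_n=\sum_{s=0}^{T-1}(-1)^sR_n(s)$.
The alternating sum of $I_s+I_{s+1}$ telescopes to zero, so Lemma
\ref{structure} gives
\[
(T^2-n^2)w_{n-1}=\bigl(T^2-(n+1)^2\bigr)w_{n+1},\qquad 1\le n\le T-1 .
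\]
Starting from $n=T-1$, we see that $w_n=0$ whenever
$n\equiv T\pmod 2$.

For the rest of the proof let $1\le n\le T-1$ and
$n\not\equiv T\pmod2$. If $T$ is odd, then $w_0=1$. If $T$ is even,
then $R_1(s)=1-2s(s+1)/(T^2-1)$ gives $w_1=T^2/(T^2-1)$, and we set
$w_{-1}=1$. In both cases
\[
w_n=\phi_nw_{n-2},\qquad\text{where}\quad
\phi_j=\frac{T^2-(j-1)^2}{T^2-j^2}=1+\frac{2j-1}{T^2-j^2}.
\]
So $w_n$ is positive and increasing, and the same holds for the
difference quotients
\[
\frac{w_n-w_{n-2}}{n(n+1)-(n-2)(n-1)}=\frac{w_{n-2}}{2(T^2-n^2)} .
\]
Thus $w_n$ is an increasing convex function of $n(n+1)$, which takes
the value $1$ at $0$. It follows that
\[
c_n=\frac{w_n}{2}+\frac{T^2}{2}\cdot\frac{w_n-1}{n(n+1)}
\]
is positive and strictly increasing in $n$.

We claim that
\begin{equation}
\label{yrec}
(T^2-n^2)\,y_{n-1}=\bigl(T^2-(n+1)^2\bigr)\,y_{n+1}+(2n+1)\,c_n .
\end{equation}
Multiply the identity of Lemma \ref{structure} by $(-1)^{s+1}\H_s$ and
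sum over $s$. As $\H_s-\H_{s-1}=1/s$, this gives (\ref{yrec}) with
$c'=\sum_{s=1}^{T-1}(-1)^{s+1}I_s/s$ in place of $c_n$. By
(\ref{diff}),
\begin{align*}
2n(n+1)c'&=\sum_{s=1}^{T-1}(-1)^s(T^2-s^2)\bigl(R_n(s)-R_n(s-1)\bigr)\\
&=\sum_{s=0}^{T-1}(-1)^s\bigl(2T^2-1-2s(s+1)\bigr)R_n(s)-T^2 .
\end{align*}
Take the alternating sum of (\ref{rec}). The terms with $w_{n\pm1}$
vanish, and we are left with
\[
2\sum_s(-1)^ss(s+1)R_n(s)
=\frac{\kappa_n+\kappa_{n+1}}{2n+1}\,w_n=(T^2-n^2-n-1)w_n .
\]
Hence $2n(n+1)c'=(T^2+n^2+n)w_n-T^2$. So $c'=c_n$, as claimed.

For $n=T-1$, equation (\ref{yrec}) says that $y_{T-2}=c_{T-1}$. For
smaller $n$ it exhibits $y_{n-1}$ as a convex combination of $y_{n+1}$
and $c_n$ with positive weights. If $y_{n+1}\ge c_{n+2}$, then
$y_{n+1}>c_n$, and so $c_n<y_{n-1}<y_{n+1}$. The first assertion of
the theorem follows by descending induction.

Finally, the $\phi_j$ exceed $1$ and increase with $j$, and
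$w_{T-1}=\phi_{T-1}\phi_{T-3}\cdots$. Therefore
\[
w_{T-1}^2\le\phi_{T-1}\prod_{j=1}^{T-1}\phi_j
=\frac{4T-4}{2T-1}\cdot\frac{T^2}{2T-1}\le T ,
\]
and
$y_{T-2}=c_{T-1}=w_{T-1}-\frac{T-w_{T-1}}{2(T-1)}\le\sqrt{T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (b) for $p=0$ says that $h(\ov{M})>0$, so this condition is
necessary. Every ample line bundle on $G(r,N)$ is a power of $\O(1)$.
By Corollary \ref{defect} and Proposition \ref{spectrum}, the converse
will follow from $Y_{\max}=Y_0$. By duality we may assume that $r\le3$.

For $r=1$ we have $Y=0$. For $r=2$ the equality is Theorem
\ref{monotone}. For $r=3$ that theorem gives the inequality of
hermitian operators
\[
Y\le 3y_{T-4}+(y_{T-2}-y_{T-4})\,\Pi ,
\]
in which the coefficient of $\Pi$ is positive. The lowest polynomial
degree occurring in $W_n$ is $T-1-n$, so $P_n^{il}$ kills
$v_2\wedge v_1\wedge v_0$ when $n<T-4$. The two sides therefore agree
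on this vector. By Lemma \ref{three}, the right side attains its
largest eigenvalue there. Hence $Y_{\max}=Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Theorem \ref{monotone} gives $0\le Y\le\binom r2\sqrt{T}$. By
Proposition \ref{spectrum} we have $\delta\le\binom r2/\sqrt{T}$ and
$\delta<h(\ov{\O}(1))$. Either hypothesis thus implies
$h(\ov{M})>k\delta$, and Corollary \ref{defect} applies.
\end{proof}

The restriction on $r$ in Theorem \ref{main} was used only to prove
that $Y_{\max}=Y_0$. The theorem would extend to all Grassmannians if
the following finite dimensional statement were true. We have not been
able to prove it when $\min(r,T-r)\ge4$.

\begin{conj}
For all $0<r<T$, the largest eigenvalue of $Y$ on $\wedge^rV$ is
attained on $v_{r-1}\wedge\dots\wedge v_0$.
\end{conj}

\end{document}
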